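\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Ancient multiple-layer solutions by the maximum principle]
{Ancient multiple-layer solutions to the Allen--Cahn equation
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Pino and Gkikas showed that the equation $u_t=u_{xx}+u(1-u^2)$ has ancient
solutions with $k$ transition layers, which separate logarithmically as
$t\to-\infty$ according to a first order Toda system. We give a short,
self-contained proof of their theorem, with the same weighted estimates, for
every $k\ge2$. It rests on the equation
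$$q_t=q_{xx}-(2u^2+\sqrt2\,u_x)\,q,\qquad q=u_x-\frac{1-u^2}{\sqrt2},$$
whose potential is positive across an increasing layer. An explicit barrier for
$q$ replaces the whole theory of the linearized Allen--Cahn operator.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The Allen--Cahn equation \cite{ac} describes a medium in which two equally
stable phases, $u=-1$ and $u=+1$, coexist. On the line it reads
\begin{equation}\label{ac}
u_t=u_{xx}+f(u),\qquad f(u)=u(1-u^2).
\end{equation}
A single wall between the phases is at rest, and has the profile
$$w(x)=\tanh\Big(\frac{x}{\sqrt2}\Big).$$
Neighboring walls attract each other through their exponential tails. This paper
deals with solutions in which $k$ walls come in from infinity under this
attraction.

Let $\ep_j=(-1)^{j+1}$ and, for $\xi\in\R^k$, let
$$z_\xi(x)=\sum_{j=1}^k\ep_j\,w(x-\xi_j)-\frac{1+(-1)^k}{2}.$$
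The solutions in question have the form
\begin{equation}\label{form}
u(t,x)=z_{\xi(t)}(x)+\psi(t,x),\qquad
\xi_1(t)<\dots<\xi_k(t),\qquad \xi_j(t)=-\xi_{k+1-j}(t),
\end{equation}
with a small remainder $\psi$ subject to
\begin{equation}\label{orth}
\int_\R\psi(t,x)\,w'(x-\xi_j(t))\,dx=0,\qquad j=1,\dots,k.
\end{equation}
Put $a_l=e^{-\sqrt2(\xi_{l+1}-\xi_l)}$ for $1\le l\le k-1$, and $a_0=a_k=0$. To
leading order the walls obey the first order Toda system
\begin{equation}\label{toda}
\xi_j'=\beta\,(a_j-a_{j-1}),\qquad
\beta=\frac{6\int_\R e^{\sqrt2x}(1-w^2)w'\,dx}{\int_\R (w')^2\,dx}=12\sqrt2 .
\end{equation}
It has the symmetric solution
\begin{equation}\label{xi0}
\xi^0_j(t)=\frac1{\sqrt2}\Big(j-\frac{k+1}2\Big)\log(-2\sqrt2\beta t)+\gamma_{jk},
\qquad \gamma_{jk}=\frac1{\sqrt2}\log\frac{(k-j)!}{(j-1)!}.
\end{equation}
Indeed, if $a_l^0$ is the value of $a_l$ at $\xi^0$, then
\begin{equation}\label{a0}
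\beta a_l^0=\frac{l(k-l)}{2\sqrt2\,|t|},\qquad
(\xi_j^0)'=\frac{k+1-2j}{2\sqrt2\,|t|}=\beta(a_j^0-a_{j-1}^0).
\end{equation}
No other constants $\gamma_{jk}$ give a symmetric solution.\footnote{The
constants $b_l$ in Section 5.1 of the arXiv version of \cite{dg} have an extra
factor $1/(2\beta)$ inside the logarithm. It must be removed for \eqref{toda} to
hold.}

The slow motion of walls on a bounded interval was analyzed by Carr and Pego
\cite{cp} and by Fusco and Hale \cite{fh}; see \cite{bos} for an energy approach
that covers systems. An ancient solution with two walls was obtained from sub-
and supersolutions by Chen, Guo and Ninomiya \cite{cgn}. Del Pino and Gkikas
\cite{dg} then constructed solutions of the form \eqref{form}--\eqref{orth} for
all even $k$, and remarked that odd $k$ can be treated similarly. For recent
classification results on entire solutions we refer to \cite{ww}. Our purpose is
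to prove the theorem of \cite{dg} by elementary means.

We measure $\psi$ with the weight introduced in \cite{dg}. For $0<\sigma<\sqrt2$
let
$$\Phi_j(t,x)=e^{\sigma(\xi^0_{j-1}(t)-x)}+e^{\sigma(x-\xi^0_{j+1}(t))},
\qquad x\in\R,$$
where the first term is absent if $j=1$ and the second if $j=k$. Let $I_j(t)$ be
the interval of those $x$ for which $\xi_j^0(t)$ is the nearest of the points
$\xi_i^0(t)$, and set $\Phi=\Phi_j$ on $I_j(t)$.

\begin{theorem}\label{main}
Let $k\ge2$, $0<\sigma<\sqrt2$, $0<\alpha<\frac12$ and
$\nu=\frac{\sqrt2-\sigma}{2\sqrt2}$. There are $T,C>0$ and a smooth solution $u$
of \eqref{ac} in $(-\infty,-T]\times\R$ satisfying \eqref{form} and
\eqref{orth}, with $\xi=\xi^0+h$ of class $C^1$ and
\begin{equation}\label{est}
|\psi(t,x)|\le C|t|^{-\nu}\,\Phi(t,x),\qquad
|h(t)|+|t|\,|h'(t)|\le C|t|^{-\alpha}.
\end{equation}
\end{theorem}

For even $k$ this is Theorem 1.1 of \cite{dg}. The norms in \eqref{est} are the
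ones used there, and the rates include those of \cite[Sections 4 and 5]{dg}.

The proof in \cite{dg}, the only one we know of for general $k$, is a
Lyapunov--Schmidt reduction. The operator $-\partial_x^2-f'(w)$ has the kernel
$w'$, so barriers work only away from the layers. Near the layers a blow-up
argument and a spectral gap are used. There follow three contraction arguments
and a proof that $\psi$ is a Lipschitz function of $h$.

None of these steps is needed here. We work with true solutions of \eqref{ac},
and estimate the amount $q$ by which they fail to solve the \emph{first order}
equation $w'=(1-w^2)/\sqrt2$ of the profile. Since $q$ vanishes on all translates
of $w$, it does not see the kernel. It solves a linear equation without source
whose potential is close to $1+w^2$ on the layer, so a barrier applies across the
layer. One integration in $x$ then bounds $\psi$ (Section \ref{s:lin}). The Toda
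system follows from an exact identity (Section \ref{s:red}), and the initial
positions are selected by Brouwer's theorem (Section \ref{s:choice}).

The ingredients have well-known antecedents. The function $q$ appears in
Bogomolny's decomposition of the energy \cite{bog}. Its linearization at $w$ is
the Darboux factor $\partial_x+\sqrt2w$, a standard tool for removing the
translation mode of a kink; see for instance \cite{km}. Fife and McLeod \cite{fm}
applied comparison arguments to $u_x$, viewed as a function of $u$, for monotone
fronts. Modica \cite{mod} and Ilmanen \cite{ilm} applied the maximum principle to
the discrepancy $\frac12|\nabla u|^2-\frac14(1-u^2)^2$, of which $q$ is a factor
in one dimension. The last step is Wa\.zewski's retraction method \cite{waz}
followed by compactness, as used for multi-solitons by C\^ote, Martel and Merle
\cite{cmm}. Jendrej and Lawrie \cite{jl} construct kink clusters for wave
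equations by a related topological argument.

\section{The first approximation}

In this section we record elementary bounds for $z_\xi$, and introduce the
solutions of \eqref{ac} from which the ancient one will be extracted.

\begin{notation}
(i) We put $\theta=\sigma/\sqrt2$. Until Subsection \ref{s:end} we assume that
\begin{equation}\label{param}
1<\sigma<\sqrt2,\qquad 0<\alpha<\tfrac32\theta-1,
\end{equation}
so that also $\alpha<\theta/2$. The number $T$ is large, depending on
$k,\sigma,\alpha$. Constants $C$, and those implied by $O(\cdot)$, depend only on
$k,\sigma,\alpha$. We write $o(1)$ for a quantity that tends to zero as
$T\to\infty$, uniformly in all other variables.

(ii) We write $h=\xi-\xi^0(t)$, $z=z_\xi$, $w_j=w(x-\xi_j)$,
$w_j'=w'(x-\xi_j)$, and so on. When an index $j$ is fixed, the tails of the other
layers are denoted by
$$\tau_i=w_i-1\quad(i<j),\qquad \tau_i=w_i+1\quad(i>j),\qquad
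r_j=\sum_{i\ne j}\ep_i\ep_j\tau_i .$$
\end{notation}

The profile satisfies
\begin{equation}\label{w}
w'(y)=\frac{1-w^2}{\sqrt2}=\frac{(1\pm w)^2}{\sqrt2}\,e^{\mp\sqrt2y},\qquad
0<1\pm w(y)\le2\min\{1,e^{\pm\sqrt2y}\},
\end{equation}
and $w''=-\sqrt2ww'=-f(w)$.

\begin{lemma}\label{l:z}
Let $t\le-T$ and $|h|\le1$. Then $\xi_1<\dots<\xi_k$, $|z|\le1$, and for each $j$
\begin{gather}
\ep_jz=w_j+r_j,\qquad |\tau_i|+w_i'\le C\Phi_j\quad(i\ne j),\label{tails}\\
\Phi_j(t,x')\le e^{\sigma|x-x'|}\Phi_j(t,x),\qquad
\Phi\le C|t|^{-\theta/2},\label{phi1}\\
\int_\R\Phi_j\,w_j'\,dx\le C\Phi_j(t,\xi_j)\le C|t|^{-\theta}.\label{phi2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{xi0}, consecutive gaps of both $\xi$ and $\xi^0$ equal
$\frac1{\sqrt2}\log|t|+O(1)$. This gives the ordering and, with the definition of
the weights, \eqref{phi1} and $\Phi_j(t,\xi_j)\le C|t|^{-\theta}$. The first
inequality in \eqref{phi2} follows from \eqref{phi1}, as $\sigma<\sqrt2$.

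Next, $z+1=\sum_i\ep_i(1+w_i)$ is an alternating sum of decreasing numbers in
$(0,2)$, so $|z|\le1$. The identity in \eqref{tails} follows from the same formula
and $2\sum_{i<j}\ep_i+\ep_j=1$. Finally, for $i>j$ we have
$\tau_i\le2e^{\sigma(x-\xi_i)}\le C\Phi_j$ and $w_i'\le\sqrt2\,\tau_i$ by
\eqref{w}. The case $i<j$ is symmetric.
\end{proof}

Let $(J\xi)_j=-\xi_{k+1-j}$, let $X=\{\xi\in\R^k:J\xi=\xi\}$, and let $X_1$ be the
closed Euclidean unit ball of $X$. Given $s<-T$ and $p\in X_1$, let $u$ be the
bounded solution of \eqref{ac} for $t\ge s$ with
\begin{equation}\label{data}
u(s,\cdot)=z_{\xi(s)},\qquad \xi(s)=\xi^0(s)+|s|^{-\alpha}p .
\end{equation}
We use the following standard facts on the Cauchy problem. The solution is unique,
global and smooth, and $|u|\le1$. Each derivative of $u$ is bounded on
$[s,\infty)\times\R$ independently of $s$ and $p$, because this is true of the
data. The map $(p,t)\mapsto u(t,\cdot)\in L^\infty(\R)$ is continuous.

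We now define the positions of the layers for $t>s$. For $\xi\in\R^k$ put
\begin{equation}\label{d}
\psi=u-z_\xi,\qquad u_j=\ep_ju,\qquad d_j=u_j-w_j=r_j+\ep_j\psi,
\end{equation}
and $G_j(t,\xi)=\ep_j\int_\R\psi\,w_j'\,dx$. Since $u_j$ also solves \eqref{ac},
$$\partial_tu_j=\partial_x^2d_j+f'(w_j)d_j-d_j^2(3w_j+d_j).$$
We multiply by $w_j'$ and integrate. The linear terms drop out, since
$w'''+f'(w)w'=0$. Thus $\partial_tG_j=-N_j$ and $\partial_{\xi_i}G_j=M_{ji}$,
where
\begin{equation}\label{MN}
N_j=\int_\R d_j^2(3w_j+d_j)\,w_j'\,dx,\qquad
M_{ji}=\ep_i\ep_j\int_\R w_i'w_j'\,dx-\delta_{ij}\ep_j\int_\R\psi\,w_j''\,dx .
\end{equation}
These functions and their $\xi$-derivatives are continuous in $(p,t,\xi)$. If
$t\le-T$ and $|h|\le1$, then \eqref{tails} and \eqref{phi2} give
\begin{equation}\label{M}
M=m\,\mathrm{Id}+O\big(|t|^{-\theta}+\|\psi(t)\|_\infty\big),\qquad
m=\int_\R(w')^2\,dx=\frac{2\sqrt2}{3}.
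\end{equation}
Let $\xi(t)$ be the maximal solution of the ordinary differential equation
\begin{equation}\label{ode}
M(t,\xi)\,\xi'=N(t,\xi)
\end{equation}
in the open set $\{\det M\ne0\}$, with the initial value in \eqref{data}. It
depends continuously on $p$. Along it $G$ is constant, and $\psi(s,\cdot)=0$, so
\eqref{orth} holds.

Moreover $\xi(t)\in X$. Indeed, $z_{J\xi}(-x)=(-1)^kz_\xi(x)$, so
$u(t,-x)=(-1)^ku(t,x)$ by uniqueness. It follows that $G(t,J\xi)=JG(t,\xi)$. Hence
$J\xi(t)$ solves \eqref{ode} with the same initial value as $\xi(t)$.

Let $t_p$ be the largest time in $[s,-T]$ such that
\begin{equation}\label{boot}
|h(t)|\le|t|^{-\alpha},\qquad \|\psi(t)\|_\infty\le|t|^{-\alpha}
\qquad\text{for all }t\in[s,t_p].
\end{equation}
These two inequalities define a compact set of points
$(t,\xi)\in[s,-T]\times\R^k$, on which $\det M\ne0$ by \eqref{M}. So $t_p$ is
well defined, and $\xi(t)$ exists a little beyond $t_p$. Our goal is to find $p$
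with $t_p=-T$.

\section{The linear problem}\label{s:lin}

In this section we improve the second inequality in \eqref{boot}.

\begin{proposition}\label{p:psi}
In $[s,t_p]\times\R$ we have $|d_j|+|\psi|\le C\Phi_j$ for every $j$. In
particular,
\begin{equation}\label{psi}
|\psi|\le C\Phi\le C|t|^{-\theta/2}.
\end{equation}
\end{proposition}

We fix $j$, and deduce the proposition from a bound for
\begin{equation}\label{q}
q=\partial_xu_j-\frac{1-u_j^2}{\sqrt2}
 =\partial_xd_j+\Big(\sqrt2\,w_j+\frac{d_j}{\sqrt2}\Big)d_j .
\end{equation}

\subsection{A priori estimate for $q$}
Write $v=u_j$. By \eqref{ac},
$$q_t-q_{xx}=(1-3v^2)v_x+\sqrt2\,v^2(1-v^2)-\sqrt2\,v_x^2
=-(2v^2+\sqrt2\,v_x)\Big(v_x-\frac{1-v^2}{\sqrt2}\Big).$$
In other words,
\begin{equation}\label{qeq}
q_t-q_{xx}+Vq=0,\qquad
V=2v^2+\sqrt2\,v_x=1+w_j^2+2(v+w_j)d_j+\sqrt2\,\partial_xd_j .
\end{equation}
Since $|\psi_{xx}|\le C$, the inequality
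$\|\psi_x\|_\infty^2\le4\|\psi\|_\infty\|\psi_{xx}\|_\infty$ and \eqref{boot} give
$|\psi|+|\psi_x|=o(1)$. By \eqref{tails} and \eqref{d}, therefore,
$$|d_j|+|\partial_xd_j|\le C\Phi_j+o(1)\qquad\text{in }[s,t_p]\times\R.$$
Also $w_j=W+o(1)$, where $W=w(x-\xi_j^0(t))$. Let $\kappa=(\sqrt2-\sigma)/2$. We
can thus fix $\eta>0$, depending only on $k,\sigma,\alpha$, so that for all large
$T$
\begin{equation}\label{D}
|d_j|\le\kappa,\quad V\ge1+W^2-\kappa>0\qquad\text{in }
D=\{(t,x):s\le t\le t_p,\ \Phi_j(t,x)<\eta\}.
\end{equation}
Outside $D$, any function that is $O(1)$ is also $O(\Phi_j)$.

\begin{lemma}\label{l:q}
We have $|q|\le C\Phi_j$ in $[s,t_p]\times\R$.
\end{lemma}

\begin{proof}
Consider
$$B=(\sqrt2\sigma+W)\,e^{\sigma(\xi^0_{j-1}-x)}
   +(\sqrt2\sigma-W)\,e^{\sigma(x-\xi^0_{j+1})},$$
with one term omitted if $j=1$ or $j=k$. By \eqref{param},
$(\sqrt2-1)\Phi_j\le B\le3\Phi_j$, and then $|B_t|\le CB/|t|$ by \eqref{a0}. From
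$W_x=(1-W^2)/\sqrt2$ and $W_{xx}=-W(1-W^2)$ we find
$$B_{xx}=(\sigma^2-1+W^2)B .$$
Since $2-\sigma^2>\kappa$, it follows from \eqref{D} that
$$B_t-B_{xx}+VB\ge(2-\sigma^2-\kappa-C/T)\,B\ge0\qquad\text{in }D.$$
Outside $D$ we have $|q|\le KB$ with $K=K(k,\sigma,\alpha)$, because $q$ is
bounded. After increasing $K$ the same holds at $t=s$, by \eqref{q} and
\eqref{tails}, because $d_j=r_j$ at that time.

We conclude by the maximum principle. Let $\delta>0$ and
$\zeta=\pm q-KB-\delta(x^2+3(t-s))$. If $\zeta$ were positive somewhere in
$[s,t_p]\times\R$, it would attain a positive maximum at a point of $D$ with
$t>s$. At that point
$$0\le\zeta_t-\zeta_{xx}\le-V(\pm q-KB)-\delta<0,$$
which is absurd. Letting $\delta\to0$ we obtain $|q|\le KB$.
\end{proof}

\subsection{Proof of Proposition \ref{p:psi}}
Fix $t$ and omit it from the notation. The section $D_t=\{x:\Phi_j(x)<\eta\}$ is
an interval, because $\Phi_j$ is convex. It contains $[\xi_j-1,\xi_j+1]$ by
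\eqref{phi1} and \eqref{phi2}. We read \eqref{q} as a linear first order equation
for $d_j$. With $c=d_j(\xi_j)/w'(0)$, it gives
$$d_j(x)=c\,\mu(x)+\int_{\xi_j}^x\frac{\mu(x)}{\mu(x')}\,q(x')\,dx',\qquad
\mu(x)=w_j'(x)\exp\Big(-\frac1{\sqrt2}\int_{\xi_j}^xd_j\Big).$$
Let $x\in D_t$ and let $x'$ lie between $\xi_j$ and $x$. By \eqref{w},
$w_j'(x)/w_j'(x')\le4e^{-\sqrt2|x-x'|}$. Using \eqref{D}, \eqref{phi1} and
$\sqrt2-\kappa-\sigma=\kappa$, we get
\begin{equation}\label{mu}
\frac{\mu(x)}{\mu(x')}\,\Phi_j(x')\le4e^{-\kappa|x-x'|}\,\Phi_j(x).
\end{equation}
Lemma \ref{l:q} now shows that $d_j=c\mu+O(\Phi_j)$ in $D_t$. Outside $D_t$ we
have $d_j=O(\Phi_j)$. Since $r_j=O(\Phi_j)$, we arrive at
$$\ep_j\psi=c\,\mu\,\mathbf 1_{D_t}+O(\Phi_j)\qquad\text{in }\R.$$
Multiply by $w_j'$ and integrate. The left side gives zero by \eqref{orth}, and
$\int_{D_t}\mu\,w_j'\,dx\ge1/C$. So $|c|\le C\Phi_j(\xi_j)$ by \eqref{phi2}. Then
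\eqref{mu} with $x'=\xi_j$ gives $|c|\mu\le C\Phi_j$ in $D_t$. Hence
$|d_j|+|\psi|\le C\Phi_j$ in $\R$, and \eqref{psi} follows from \eqref{phi1}.
\qed

\section{The reduced problem}\label{s:red}

We turn to the first inequality in \eqref{boot}, and show that $h$ can reach the
bound only by crossing it.

\begin{proposition}\label{p:h}
For $t\in[s,t_p]$ we have $|h'(t)|\le C|t|^{-1-\alpha}$. If in addition
$|h(t)|=|t|^{-\alpha}$, then
$$\frac{d}{dt}\big(|t|^{2\alpha}|h(t)|^2\big)>0 .$$
\end{proposition}

For the proof we must evaluate the right side of \eqref{ode}.

\begin{lemma}\label{l:N}
On $[s,t_p]$ we have $N_j=16(a_j-a_{j-1})+O(|t|^{-3\theta/2})$.
\end{lemma}

\begin{proof}
Let $N_j^+$ be the part of the integral $N_j$ over $x>\xi_j$. The reflection
$x\mapsto-x$ turns $w_j,d_j$ into $-w_{k+1-j},-d_{k+1-j}$. Thus
$N_j=N_j^+-N_{k+1-j}^+$. As $a_{k+1-j}=a_{j-1}$, it suffices to prove that
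$N_j^+=16a_j+O(|t|^{-3\theta/2})$.

Put $y=x-\xi_j$. By \eqref{w},
$$N_j^+=\int_0^\infty P(d_j,w_j)\,e^{-\sqrt2y}\,dy,\qquad
P(d,\omega)=\frac{d^2(3\omega+d)(1+\omega)^2}{\sqrt2}.$$
Let $\rho=\tau_{j+1}=1+w_{j+1}$ if $j<k$, and $\rho=0$ if $j=k$. For $y\ge0$ we
have
\begin{align*}
|d_j|+\rho&\le C\min\{1,|t|^{-\theta}e^{\sigma y}\},\\
|d_j+\rho|&\le C|t|^{-\theta/2}+C|t|^{-2\theta}e^{\sigma y},\\
\rho\,(1-w_j)&\le4a_j\le C|t|^{-1}.
\end{align*}
The first bound comes from Proposition \ref{p:psi} and Lemma \ref{l:z}, and the
third from \eqref{w}. For the second, note that by \eqref{d}
$$|d_j+\rho|\le|\psi|+\sum_{i<j}|\tau_i|+\sum_{i\ge j+2}\tau_i .$$
Here $|\psi|\le C|t|^{-\theta/2}$ by \eqref{psi}, $|\tau_i|\le C|t|^{-1}$ for
$i<j$, and $\tau_i\le2e^{\sigma(x-\xi_i)}\le C|t|^{-2\theta}e^{\sigma y}$ for
$i\ge j+2$. The three bounds yield
$$|P(d_j,w_j)-P(-\rho,1)|\le C(|d_j|+\rho)\,|d_j+\rho|+C\rho^2(1-w_j)
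\le C|t|^{-3\theta/2}e^{\sigma y}.$$
Since $\sigma<\sqrt2$, replacing $P(d_j,w_j)$ by $P(-\rho,1)$ changes $N_j^+$ by
$O(|t|^{-3\theta/2})$. This settles the case $j=k$.

If $j<k$, then \eqref{w} gives $\rho^2e^{-\sqrt2y}=\sqrt2\,a_j\,\rho_x$. As $y$
runs over $(0,\infty)$, the function $\rho$ increases from a value
$\rho_0\le2a_j$ to $2$. Hence
\[
\int_0^\infty P(-\rho,1)\,e^{-\sqrt2y}\,dy=4a_j\int_{\rho_0}^2(3-\rho)\,d\rho
=16a_j+O(|t|^{-2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:h}]
By \eqref{M} and \eqref{psi}, $M=m\,\mathrm{Id}+O(|t|^{-\theta/2})$. By Lemma
\ref{l:N}, $N=O(|t|^{-1})$. Since $16/m=\beta$, equation \eqref{ode} becomes
$$\xi_j'=\beta(a_j-a_{j-1})+O(|t|^{-3\theta/2}).$$
We subtract the equation for $\xi^0$ and recall that $3\theta/2>1+\alpha$. This
gives
$$h_j'=g_j-g_{j-1}+o(1)\,|t|^{-1-\alpha},\qquad g_l=\beta(a_l-a_l^0).$$
Here $g_0=g_k=0$. For $1\le l\le k-1$, with $v_l=h_{l+1}-h_l$, \eqref{a0} and
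\eqref{boot} give
$$g_l=\frac{l(k-l)}{2\sqrt2\,|t|}\big(e^{-\sqrt2v_l}-1\big)
=-\frac{l(k-l)}{2|t|}\,v_l+O(|t|^{-1-2\alpha}).$$
The bound for $h'$ follows. Summing by parts, we also find
$$h\cdot h'=\frac1{2|t|}\sum_{l=1}^{k-1}l(k-l)\,v_l^2+o(1)\,|t|^{-1-2\alpha}.$$
Now $\sum_jh_j=0$, because $h\in X$. So by the Cauchy--Schwarz inequality
$$k|h|^2=\sum_{i<j}(h_j-h_i)^2\le\sum_{i<j}(j-i)\sum_{l=i}^{j-1}v_l^2
=\frac k2\sum_{l=1}^{k-1}l(k-l)\,v_l^2 .$$
Therefore, when $|h|=|t|^{-\alpha}$,
\[
\frac12\frac d{dt}\big(|t|^{2\alpha}|h|^2\big)
=|t|^{2\alpha}\,h\cdot h'-\frac{\alpha}{|t|}
\ge\frac{1-\alpha-o(1)}{|t|}>0.\qedhere
\]
\end{proof}

\section{The choice of the initial positions}\label{s:choice}

We now select the parameter $p$ in \eqref{data}, and then let $s\to-\infty$.

\subsection{The choice of $p$}

\begin{proposition}\label{p:p}
For every $s<-T$ there is $p\in X_1$ such that $t_p=-T$.
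\end{proposition}

\begin{proof}
Suppose that $t_p<-T$ for all $p\in X_1$, and put $H_p(t)=|t|^\alpha h(t)\in X$.
Since $\alpha<\theta/2$, \eqref{psi} gives
$\|\psi(t)\|_\infty\le\frac12|t|^{-\alpha}$ on $[s,t_p]$. The maximality of $t_p$
then forces $|H_p(t_p)|=1$. By Proposition \ref{p:h}, for every small $\delta>0$,
$$|H_p|<1\ \text{ on }[s,t_p-\delta],\qquad |H_p(t_p+\delta)|>1,\qquad
|t|^{\alpha}\|\psi(t)\|_\infty<1\ \text{ on }[s,t_p+\delta],$$
where the first interval is empty if $t_p=s$. These strict inequalities persist,
on the same time intervals, for parameters $\tilde p$ close to $p$. They imply
$|t_{\tilde p}-t_p|\le\delta$. So $t_p$ is continuous in $p$, and
$p\mapsto H_p(t_p)$ maps $X_1$ continuously into its boundary sphere.

If $|p|=1$, then $t_p=s$ by Proposition \ref{p:h}, so $H_p(t_p)=p$. We have found
a retraction of a ball onto its boundary, which contradicts Brouwer's theorem.
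\end{proof}

\subsection{The size of $\psi$}
The next lemma is not needed for existence. Its only role is to reach the exact
exponent $\nu$ in \eqref{est}; every smaller exponent can be obtained from
\eqref{psi} alone.

\begin{lemma}\label{l:rate}
We have $|\psi|\le C|t|^{-\theta}$ in $[s,t_p]\times\R$.
\end{lemma}

\begin{proof}
With $b=u^2+uz+z^2-1$,
$$\psi_t-\psi_{xx}+b\psi=E+\sum_i\ep_i\xi_i'w_i',\qquad
E=f(z)-\sum_i\ep_if(w_i).$$
Let $x\in I_j(t)$. For $i\ne j$ we have $f(w_i)=-2\tau_i+O(\tau_i^2)$, so by
\eqref{tails}
$$\ep_jE=3(1-w_j^2)\,r_j+O\Big(\sum_{i\ne j}\tau_i^2\Big).$$
By \eqref{w}, $|\tau_i|\le C|t|^{-1/2}$ on $I_j(t)$, and
$(1-w_j^2)|\tau_i|\le Ce^{-\sqrt2|\xi_i-\xi_j|}\le C|t|^{-1}$. Thus
$E=O(|t|^{-1})$. Also $\xi'=O(|t|^{-1})$, by Proposition \ref{p:h}.

Next, $b=3w_j^2-1+o(1)$ on $I_j(t)$, and $3w(2)^2>2$. So $b\ge1$ unless
$|x-\xi_j|\le2$, and in that case $|\psi|\le C\Phi_j\le C|t|^{-\theta}$.
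Consequently
$$\big|\psi_t-\psi_{xx}+\max\{b,1\}\,\psi\big|\le C_1|t|^{-\theta}
\qquad\text{in }[s,t_p]\times\R$$
for some $C_1=C_1(k,\sigma,\alpha)$. The function $C_1|t|^{-\theta}$ increases
with $t$, so it is a supersolution. Since $\psi$ is bounded and
$\psi(s,\cdot)=0$, the maximum principle gives $|\psi|\le C_1|t|^{-\theta}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:end}
Call $\bar\sigma$ the exponent given in the theorem, and $\bar\Phi$ the
corresponding weight. As $\alpha<\frac12$, we can choose $\sigma<\sqrt2$ so close
to $\sqrt2$ that \eqref{param} holds and $(\sigma-\bar\sigma)/\sqrt2\ge\nu$. We
apply the preceding results with this $\sigma$.

Take $s_n\to-\infty$, and let $u^n,\xi^n$ be the functions on $[s_n,-T]$ given by
Proposition \ref{p:p}. All derivatives of $u^n$ are bounded uniformly in $n$, and
so are $\xi^n-\xi^0$ and its first derivative. Along a subsequence, $u^n$ converges
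locally uniformly, with all derivatives, to a solution $u$ of \eqref{ac} in
$(-\infty,-T]\times\R$, and $\xi^n$ converges locally uniformly to a curve $\xi$
in $X$.

The functions $u^n$ are bounded by $1$, and $w',w''$ decay exponentially. So the
integrals in \eqref{orth} and \eqref{MN} converge locally uniformly in $t$. Hence
\eqref{orth} holds in the limit and, by \eqref{M} and \eqref{ode}, $\xi^n\to\xi$
locally in $C^1$. The bounds in \eqref{boot}, \eqref{psi}, Proposition \ref{p:h}
and Lemma \ref{l:rate} pass to the limit:
$$|h|+|t|\,|h'|\le C|t|^{-\alpha},\qquad |\psi|\le C\Phi,\qquad
|\psi|\le C|t|^{-\theta}.$$
Also $|h|\le1$, so \eqref{form} holds by Lemma \ref{l:z}. Finally, let
$\lambda=\bar\sigma/\sigma\in(0,1)$. Then $\Phi^\lambda\le\bar\Phi$ and
$\theta(1-\lambda)=(\sigma-\bar\sigma)/\sqrt2\ge\nu$. Therefore
$$|\psi|=|\psi|^{1-\lambda}|\psi|^\lambda\le C|t|^{-\nu}\,\bar\Phi,$$
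which completes the proof of \eqref{est}.\qed

\begin{thebibliography}{99}

\bibitem{ac} S. M. Allen and J. W. Cahn, \emph{A microscopic theory for antiphase
boundary motion and its application to antiphase domain coarsening}, Acta Metall.
27 (1979), 1085--1095.

\bibitem{bos} F. Bethuel, G. Orlandi and D. Smets, \emph{Slow motion for gradient
systems with equal depth multiple-well potentials}, J. Differential Equations 250
(2011), 53--94.

\bibitem{bog} E. B. Bogomolny, \emph{The stability of classical solutions}, Soviet
J. Nuclear Phys. 24 (1976), 449--454.

\bibitem{cp} J. Carr and R. L. Pego, \emph{Metastable patterns in solutions of
$u_t=\epsilon^2u_{xx}-f(u)$}, Comm. Pure Appl. Math. 42 (1989), 523--576.

\bibitem{cgn} X. Chen, J.-S. Guo and H. Ninomiya, \emph{Entire solutions of
reaction-diffusion equations with balanced bistable nonlinearities}, Proc. Roy.
Soc. Edinburgh Sect. A 136 (2006), 1207--1237.

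\bibitem{cmm} R. C\^ote, Y. Martel and F. Merle, \emph{Construction of
multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations}, Rev.
Mat. Iberoam. 27 (2011), 273--302.

\bibitem{dg} M. del Pino and K. T. Gkikas, \emph{Ancient multiple-layer solutions
to the Allen--Cahn equation}, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018),
1165--1199; arXiv:1703.08796.

\bibitem{fm} P. C. Fife and J. B. McLeod, \emph{A phase plane discussion of
convergence to travelling fronts for nonlinear diffusion}, Arch. Rational Mech.
Anal. 75 (1981), 281--314.

\bibitem{fh} G. Fusco and J. K. Hale, \emph{Slow-motion manifolds, dormant
instability, and singular perturbations}, J. Dynam. Differential Equations 1
(1989), 75--94.

\bibitem{ilm} T. Ilmanen, \emph{Convergence of the Allen--Cahn equation to
Brakke's motion by mean curvature}, J. Differential Geom. 38 (1993), 417--461.

\bibitem{jl} J. Jendrej and A. Lawrie, \emph{Classification of kink clusters for
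scalar fields in dimension $1+1$}, arXiv:2412.16274.

\bibitem{km} M. Kowalczyk and Y. Martel, \emph{Kink dynamics under odd
perturbations for $(1+1)$-scalar field models with one internal mode},
arXiv:2203.04143.

\bibitem{mod} L. Modica, \emph{A gradient bound and a Liouville theorem for
nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{ww} K. Wang and L. Wang, \emph{Classification for entire solutions to the
parabolic Allen--Cahn equation}, arXiv:2612.46704.

\bibitem{waz} T. Wa\.zewski, \emph{Sur un principe topologique de l'examen de
l'allure asymptotique des int\'egrales des \'equations diff\'erentielles
ordinaires}, Ann. Soc. Polon. Math. 20 (1947), 279--313.

\end{thebibliography}

\end{document}
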